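\documentclass[conference,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand\UU{\mathcal{U}}
\newcommand\EE{\mathcal{E}}
\newcommand\XX{\mathcal{X}}
\newcommand\CC{\mathcal{C}}
\newcommand\GG{\mathcal{G}}
\newcommand\PP{\mathcal{P}}
\newcommand\HH{\mathcal{H}}
\newcommand\MM{\mathcal{M}}
\newcommand\TT{\mathbb{T}}
\newcommand\NN{\mathbb{N}}
\newcommand\Str{\mathsf{Str}\,}
\newcommand\Disp{\mathsf{Disp}\,}
\newcommand\Ob{\mathsf{Ob}}
\newcommand\Hom{\mathsf{Hom}}
\newcommand\Cat{\mathsf{Cat}}
\newcommand\Psh{\mathsf{Psh}}
\newcommand\Tel{\mathsf{Tel}}
\newcommand\id{\mathsf{id}}
\newcommand\Map{\operatorname{Map}}
\newcommand\colim{\operatorname*{colim}}
\newcommand\op{\mathrm{op}}
\newcommand\ooGrp{\infty\text{-}\mathsf{Grp}}

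\begin{document}

\title{Strict Structures Form Univalent Types}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For each generalized algebraic theory, we add to homotopy type
  theory a record type whose inhabitants satisfy the equations of the
  theory definitionally.  We prove that this extension has a model in
  every Grothendieck $\infty$-topos, and that there the new type
  classifies the fully homotopy coherent models of the theory.  The
  main point is that the object of strict models is fibrant, although
  it is cut out by strict equations.  We obtain definitions of
  $(\infty,1)$-categories, semisimplicial types and
  $\mathbb{E}_\infty$-monoids in a type theory all of whose types are
  homotopy invariant.
\end{abstract}

\section{Introduction}

In homotopy type theory an equation is a piece of data.  If we
transcribe the axioms of a category using identity types, and allow
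the morphisms to form arbitrary types, then the witness of
associativity needs a law of its own, and so on in every dimension.
The problem of writing down such towers is known as the
\emph{coherence problem}.  It arises already for semisimplicial types
and for a single associative operation; see \cite{Alt} for a recent
account.

Finster, Allioux and Sozeau \cite{FAS} proposed to treat certain
structures as primitive.  They postulate a universe of polynomial
monads whose laws hold definitionally, and use it to define
$\infty$-groupoids, $\mathbb{A}_\infty$-monoids and
$(\infty,1)$-categories.  Their article leaves three basic matters
open.  It gives no model, and so does not show that a universe of
definitional structures is compatible with the homotopical meaning of
types.  It does not reach symmetric structures.  And it is offered as
a first instance of a general theory of types and structures, whose
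principles are left to be found.

We propose such a general theory and prove it sound.  Its main rule is
short.  Let $\TT$ be a generalized algebraic theory, that is, a list
of dependent sorts, operations and equations.  Then there is a type
$\Str\TT$ whose elements are the interpretations of the sorts and
operations for which the equations hold \emph{definitionally}.  This
is an ordinary type: it lies in a univalent universe, it has identity
types, and we may eliminate into it.  For each $M : \Str\TT$ there is
also a type $\Disp M$ of dependent structures over $M$.

There are good reasons to distrust this rule.  Strict equality is not
homotopy invariant, and for that reason two-level type theory places
records with strict equations outside the fibrant types.  There is no
evident way to transport a strictly associative multiplication along
an equivalence of its carrier.  Even if $\Str\TT$ exists, it might
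omit most of the coherent structures, or have the wrong identity
types.  We show that none of these difficulties occurs, for any $\TT$.

\begin{thm*}
  Univalent type theory, extended by the types $\Str\TT$ and
  $\Disp M$ and by univalence for structures, has a model in every
  Grothendieck $\infty$-topos.  In this model $\Str\TT$ classifies the
  small homotopy models of $\TT$, and $\Disp M$ classifies the small
  homotopy models equipped with a map to $M$.
\end{thm*}

Here a homotopy model is a coherent functor on the syntactic category
of $\TT$ (Definition~\ref{def:hmodel}).  For the theory with one sort
and nothing else, the theorem is the existence of a univalent
universe.  For the theory of categories, it says that the three usual
equations, read definitionally, define exactly the Segal objects.  No
coherence condition has to be written down.

Inside the extended theory we construct semisimplicial types by a
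short recursion, and define $(\infty,1)$-categories, presheaves and
$\mathbb{E}_\infty$-monoids.  The counterpart of the main theorem of
\cite{FAS}, that types are equivalent to internal $\infty$-groupoids,
has a proof of a few lines.  Our rules replace those of \cite{FAS}: we
do not interpret the particular reduction rules of their slice
constructor, and we do not address normalization.

The central observation in the proof is that a family of types can be
extended along a pointwise trivial cofibration using only operations
which preserve finite limits.  Such operations take strict models to
strict models, whatever the equations may be.

\subsection{Related Work}

\subsubsection{Universes of Strict Structures}

The idea that one should postulate definitional structures in order to
define coherent ones is taken from \cite{FAS}, and our $\Disp M$ plays
the role of their dependent monads.  Gilbert, Cockx, Sozeau and
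Tabareau \cite{GCST} introduced a universe of strict propositions,
which corresponds to the theory with one sort and the equation
$x \equiv y$.  Bocquet \cite{Boc} lists universes of strict categories
and strict rings among the extensions one would like to justify, but
does not construct models of them there.

\subsubsection{Two-Level and Synthetic Theories}

Two-level type theory \cite{ACK,ACKS} has a strict equality type and
a second, non-fibrant, kind of type.  Displayed type theory \cite{KS}
and simplicial type theory \cite{RS,GWB} are interpreted in diagrams
in an $\infty$-topos.  Our theory has a single kind of type and no
modalities, and is interpreted in the $\infty$-topos itself.  From the
two-level point of view, our theorem exhibits a large and unexpected
class of strict types which are fibrant.

\subsubsection{Universes and Rigidification}

We build on the models of Voevodsky \cite{KL} and Shulman \cite{Shu}.
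Lemma~\ref{lem:voev} is Voevodsky's equivalence extension property,
whose use in proving universes fibrant is explained in
\cite{Sat,Shu}.  Lemma~\ref{lem:R} combines Kan's
$\mathrm{Ex}^\infty$ with the cobar construction used in \cite{Shu}.

Badzioch \cite{Bad} and Bergner \cite{Ber} showed that homotopy models
of an algebraic theory are equivalent to strict ones, and Horel
\cite{Hor} treated categories.  Homotopy models of dependently sorted
theories are considered by Leena Subramaniam \cite{LS}, who
conjectures a rigidification theorem for them, and by Frey
\cite{Frey}.  We need a statement of this kind over a base, and prove
what we need in Section~\ref{sec:res}.  Rigidification does not by
itself produce a type.  It replaces a model by an equivalent one,
whereas fibrancy asks us to extend a given model, with arbitrary
relations, without changing it at all.

\subsection{Preliminaries}

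Our base theory is Martin-L\"of type theory with identity types,
finite sums, natural numbers, univalent universes
$\UU : \UU_1 : \cdots$, and $\Pi$, $\Sigma$ and $\top$ with their
$\eta$-rules.  As in \cite{HoTT}, $\equiv$ denotes definitional
equality and $=$ the identity type.  We state rules for $\UU$, and
assume them at every level.

The metatheory is classical, with enough inaccessible cardinals.  Let
$\EE$ be the category of simplicial presheaves on a small simplicial
category $\CC$.  The terms \emph{pointwise equivalence} and
\emph{injective fibration} refer to its injective model structure.
The terms \emph{weak equivalence} and \emph{fibration} refer to a
fixed left exact localization of that structure.  We write
$\gamma : \EE \to \XX$ for the functor to the $\infty$-topos which
this localization presents, and $\XX/B$ for $\XX/\gamma B$.  We use
the following results from \cite{Shu}.

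\begin{enumerate}
\item[(S1)] Every Grothendieck $\infty$-topos arises in this way.
  Both model structures are simplicial, combinatorial and right
  proper, and their cofibrations are the monomorphisms.
\item[(S2)] For each sufficiently large inaccessible $\kappa$ there is
  a univalent fibration $\pi : \tilde U \to U$ with $\kappa$-small
  fibres and fibrant base, which has the \emph{realignment} property.
  This means that if $A \to B$ is a monomorphism and $f$ is a
  fibration over $B$ with $\kappa$-small fibres, then every pullback
  square from $f|_A$ to $\pi$ extends to a pullback square from $f$ to
  $\pi$.
\item[(S3)] An increasing sequence of such cardinals gives a model of
  the base theory.  Types are fibrations, terms are sections, and
  definitional equality of terms is equality of maps.
\end{enumerate}

We fix $\kappa$ larger than $\CC$ and than chosen sets of generating
trivial cofibrations for both structures, including their domains and
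codomains.  An object of $\EE$, or a space, is \emph{small} if it is
$\kappa$-small.  A map in $\XX$ is \emph{small} if it is a pullback of
$\gamma\pi$.  For $\infty$-categories we follow \cite{HTT}.

\section{Universes of Structures}

\subsection{Theories}

A \emph{theory} $\TT$ is a generalized algebraic theory in the sense
of Cartmell \cite{Car}, given by a finite list of declarations of the
forms
\[ \Gamma \vdash S\ \mathsf{sort}, \qquad \Gamma \vdash f : A, \qquad
  \Gamma \vdash s \equiv t : A, \]
each well formed over the preceding ones.  The type $A$, and the type
of each variable in $\Gamma$, is a sort symbol applied to terms.
There are no equations between sorts.

For example, the theory $\TT_{\mathsf{cat}}$ has sorts $\Ob$ and
$\Hom(x,y)$, operations $\id$ and $\circ$, and the equations
\[ \id \circ f \equiv f, \quad f \circ \id \equiv f, \quad
  (h \circ g) \circ f \equiv h \circ (g \circ f). \]
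The theory $\TT_{\mathsf{psh}}$ adds a sort $H(x)$ for $x : \Ob$, an
operation giving $u \cdot f : H(x)$ for $u : H(y)$ and
$f : \Hom(x,y)$, and the equations $u \cdot \id \equiv u$ and
$(u \cdot f) \cdot g \equiv u \cdot (f \circ g)$.

We also write $\TT$ for the countable category of contexts and
substitutions modulo the equations.  Each sort symbol $S$ gives a
projection $p_S : \Gamma_S.S \to \Gamma_S$.  The \emph{display maps}
are the finite composites of pullbacks of the $p_S$.  In particular,
every map $\Gamma \to 1$ is a display map.

\begin{defn}
  \label{def:hmodel}
  A \textbf{homotopy model} of $\TT$ in an $\infty$-category is a
  functor from $\TT$ which preserves the terminal object and pullbacks
  of display maps.
\end{defn}

The functor is meant in the $\infty$-categorical sense, so it includes
all higher coherences.  Note that they are the coherences of the given
theory.  A homotopy model of the theory of commutative monoids, for
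instance, is more rigid than an $\mathbb{E}_\infty$-monoid; we reach
the latter by another route below.

\subsection{Structure Types}

For each theory $\TT$ we add the following rules.

\begin{itemize}
\item \emph{Formation.}  There is a closed type $\Str\TT : \UU_1$.
\item \emph{Projection.}  An element $M : \Str\TT$ has a field
  $M.S : \Gamma^M \to \UU$ for each sort, and a field
  $M.f : (\vec x : \Gamma^M) \to A^M$ for each operation.  The
  superscript means that each symbol is replaced by its field.  Every
  equation of $\TT$ holds definitionally for these fields.
\item \emph{Introduction.}  In any context, suppose given terms of the
  types of the fields for which the equations of $\TT$ hold
  definitionally.  Then their tuple is an element of $\Str\TT$.
\item \emph{Computation.}  The $\beta$- and $\eta$-rules for records
  hold.
\end{itemize}

An element of $\Str\TT$ may depend on the ambient context, but the
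theory $\TT$ may not.  This restriction is essential.  For ambient
variables $x, y : A$, a record with the single equation $x \equiv y$
would give equality reflection.

\subsection{Dependent Structures}
\label{sec:disp}

One form of dependency is nevertheless available.  Recall from
\cite{KKA} the notion of a \emph{displayed model} over a model $M$.
Each variable $x$ acquires a companion $x'$ lying over it.  Each sort
gives a family
\[ S' : (\vec x : \Gamma^M)\,(\vec x\,' : \Gamma'\,\vec x) \to
  M.S\,\vec x \to \UU. \]
Each operation gives an operation on companions lying over $M.f$, and
each equation gives an equation between companions.  The latter is
well typed because the original equation holds definitionally in $M$.

For $M : \Str\TT$ we add a type $\Disp M : \UU_1$, with the four rules
above for these fields and equations.  Taking $\Sigma$-types turns
$E : \Disp M$ into a \emph{total model} in $\Str\TT$, with a
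projection to $M$.

\subsection{Univalence for Structures}

Let $\TT^\to$ be the theory of homomorphisms.  It consists of two
copies of $\TT$, a map between the two copies of each sort, and
equations saying that these maps preserve the operations.  The rules
give functions
\[ \mathsf{src}, \mathsf{tgt} : \Str\TT^\to \to \Str\TT, \qquad
  \id : \Str\TT \to \Str\TT^\to. \]
Let $\mathsf{isEquiv}\,F$ be the proposition that $F$ is a fibrewise
equivalence on each sort.  We add the axiom of \emph{univalence for
  structures}:
\[ (F : \Str\TT^\to) \to \mathsf{isEquiv}\,F \to
  F = \id\,(\mathsf{tgt}\,F). \]
It says that $\id$ identifies $\Str\TT$ with the type of homomorphisms
which are equivalences.  In particular, the source and target of such
a homomorphism are equal.

\section{Higher Structures}

This section takes place inside the extended type theory.  We compare
its definitions with the classical ones in Section~\ref{sec:correct}.

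\subsection{Categories and Presheaves}

Put $\Cat = \Str\TT_{\mathsf{cat}}$.  The universe, with functions as
morphisms, is an element of $\Cat$ at the next level, since
composition of functions satisfies the laws definitionally.  Call a
morphism \emph{invertible} if it has a left inverse and a right
inverse, up to the identity type.

\begin{defn}
  An element of $\Cat$ is an \textbf{$(\infty,1)$-category} if the
  canonical map from $x = y$ to the type of invertible morphisms from
  $x$ to $y$ is always an equivalence.  It is an
  \textbf{$\mathbb{A}_\infty$-monoid} if its type of objects is
  contractible.
\end{defn}

\begin{defn}
  A \textbf{presheaf} on $C : \Cat$ is an element $E : \Disp C$ such
  that, for every $f : C.\Hom(x,y)$ and $v : E.\Ob\,y$, the type of
  pairs of an object $u : E.\Ob\,x$ and a morphism from $u$ to $v$
  over $f$ is contractible.  We write $\Psh\,C$ for the type of
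  presheaves.
\end{defn}

Let $I$ be an ordinary category, with sets of objects and morphisms
and propositional laws.  A familiar use of the Yoneda embedding makes
its laws definitional.  Take as a morphism from $x$ to $y$ a function
$\varphi : (z : I) \to I(z,x) \to I(z,y)$ together with a term of type
\[ \textstyle\prod_{g,h,h'}\ (h \circ g = h') \to
  (\varphi\,h \circ g = \varphi\,h'). \]
Both components compose as functions, so we obtain $\hat I : \Cat$.
The second component is a proposition expressing naturality, so
$\hat I$ is isomorphic to $I$.

We thus have a type $\Psh\,\hat I$ of $I$-diagrams, uniformly in $I$.
For $I = \Delta$ these are the \emph{simplicial types}.  For $I$ the
opposite of the category of finite pointed sets $\langle n \rangle$, a
diagram $X$ has maps $X\langle n\rangle \to X\langle 1\rangle^n$.
Following Segal \cite{Seg}, we call $X$ an
\emph{$\mathbb{E}_\infty$-monoid} if these are all equivalences.

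Dependent structures also supply morphisms.  For $M, N : \Str\TT$,
define a \emph{weak homomorphism} to be an element of
$\Disp(M \times N)$ whose total model projects to $M$ by an
equivalence.  Weak homomorphisms compose as relations do.

\subsection{Semisimplicial Types}

Semisimplicial types are traditionally requested in indexed form, as a
telescope of type families.  The known description by skeleta
\cite{ACK} fails in the base theory because a restriction operation
must be strictly functorial, and the hypothesis of an induction cannot
say so.  With a structure type, it can.

Let $P : \Str\TT_{\mathsf{psh}}$, let $d$ be an object of $P$, and let
$A : P.H\,d \to \UU$.  Define $P[d,A]$ to have the same category as
$P$, with the presheaf
\begin{align*}
  H'\,k &\equiv \textstyle\sum_{(u : P.H\,k)}
          \prod_{(s : P.\Hom(d,k))} A\,(u \cdot s), \\
  (u,a) \cdot g &\equiv (u \cdot g,\ \lambda s.\ a\,(g \circ s)).
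\end{align*}
The second line is well typed because
$(u \cdot g) \cdot s \equiv u \cdot (g \circ s)$.  The two presheaf
laws follow definitionally from the laws of $P$ and the $\eta$-rules.
Hence $P[d,A] : \Str\TT_{\mathsf{psh}}$.

By recursion on $n$ we now define a type $\Tel\,n\,P\,d : \UU_1$, for
all $P$ and all sequences $d : \NN \to P.\Ob$:
\begin{align*}
  \Tel\,0\,P\,d &\equiv \top, \\
  \Tel\,(n+1)\,P\,d &\equiv \textstyle\sum_{(A : P.H\,d_0 \to \UU)} \\
  &\qquad \Tel\,n\,(P[d_0,A])\,(d \circ \mathsf{suc}).
\end{align*}
Let $\Delta_+$ have as morphisms the functions $f : [m] \to [k]$
equipped with a term of type $\prod_{x,y} (x < y) \to (f\,x < f\,y)$.
Its laws are definitional.  Let $P_0$ be $\Delta_+$ with the constant
presheaf $H_0 \equiv \top$, and put
\[ \mathsf{SST}\,n \equiv \Tel\,n\,P_0\,(\lambda m.\,[m]). \]
This is a closed function $\mathsf{SST} : \NN \to \UU_1$.  At a
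numeral $n$, it unfolds definitionally to the telescope of families
$A_m : H_m[m] \to \UU$ for $m < n$, where
\[ H_{m+1}[k] \equiv \textstyle\sum_{(u : H_m[k])}
  \prod_{(s : \Delta_+([m],[k]))} A_m\,(u \cdot s). \]
This is the description by skeleta: $H_m[k]$ is the type of labellings
of the faces of the $k$-simplex of dimension less than $m$.  The same
recursion applies to any direct category whose objects are listed so
that faces come first.  For the category of opetopes it gives opetopic
types.

\subsection{Types and $\infty$-Groupoids}

Let $\ooGrp$ be the type of those $C : \Cat$ for which the canonical
map $(x = y) \to C.\Hom(x,y)$ is always an equivalence.

\begin{thm}
  The map $\Ob : \ooGrp \to \UU$ is an equivalence.
\end{thm}

\begin{proof}
  For $A : \UU$ and $R : A \to A \to \UU$, let $Y(A,R) : \Cat$ have
  objects $A$ and morphisms $\prod_z (R\,z\,x \to R\,z\,y)$, composed
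  as functions.  For $R$ the identity type, evaluation at reflexivity
  shows that $Y(A,=)$ is an $\infty$-groupoid.  Its type of objects is
  $A$.

  Conversely, let $C : \ooGrp$, with objects $A$ and morphisms $R$.
  By the laws of $C$, the assignment
  $f \mapsto \lambda z\,g.\ f \circ g$ is a definitional homomorphism
  $C \to Y(A,R)$ which is the identity on objects.  On morphisms it is
  a section of evaluation at $\id$.  This evaluation is an
  equivalence, because $\sum_z R\,z\,x$ is contractible.  Univalence
  for structures gives $C = Y(A,R)$, and ordinary univalence gives
  $Y(A,R) = Y(A,=)$.  Since being an $\infty$-groupoid is a
  proposition, this finishes the proof.
\end{proof}

\section{The Object of Strict Models}

We now construct the model of our type theory.  Throughout, $\TT$ is a
fixed theory.

\subsection{Strict Models}

A \emph{strict model} over $B \in \EE$ is an ordinary functor
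$M : \TT \to \EE/B$ preserving the terminal object and pullbacks of
display maps.  Strict models are closed under limits, and are
preserved by every functor between slices which preserves finite
limits.  We write $M|_A$ for the pullback of $M$ along $A \to B$.

For a natural transformation $q : M \to N$ and a display map
$p : \Gamma' \to \Gamma$, the \emph{gap map} is
\[ q^p : M\Gamma' \to M\Gamma \times_{N\Gamma} N\Gamma'. \]
A homomorphism of strict models is a \emph{fibration} if all its gap
maps are, and a \emph{weak equivalence} if all its components are.
Every gap map is a composite of pullbacks of the $q^{p_S}$, so it
suffices to check those.  We call $M$ \emph{fibrant} if $M \to 1$ is a
fibration.  In that case $\gamma M$ is a homotopy model in $\XX/B$, by
right properness.

A \emph{coding} of $q$ is a choice, for each sort symbol $S$, of a
pullback square from $q^{p_S}$ to $\pi$.  A coded homomorphism is a
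fibration with small fibres.  Conversely, let $q$ be a fibration over
$B$ with small fibres, and let $A \to B$ be a monomorphism.
Realignment, applied to each sort separately, shows that every coding
of $q|_A$ extends to a coding of $q$.

Now let $N$ be a fibrant strict model with small fibres over an object
$\Theta$.  Define
\[ D(N) \to \Theta \]
by evaluating the record of Section~\ref{sec:disp} in the extensional
type theory of the $1$-topos $\EE$, with $U$ as the universe and with
equalizers for the equations.  Thus a map $B \to D(N)$ over $\Theta$
is an interpretation of the displayed declarations over $N|_B$.

Passing to total objects turns such an interpretation into a coded
homomorphism $M \to N|_B$.  Conversely, a coded homomorphism
determines an interpretation, by induction along the list of
declarations.  The coding supplies the displayed sorts and identifies
the displayed contexts with iterated pullbacks of $\pi$.  The
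operations of $M$ then supply the displayed operations, and the
equations hold because they hold in $M$.  (This is where we use the
absence of equations between sorts.)  So maps $B \to D(N)$ over
$\Theta$ correspond, naturally in $B$, to isomorphism classes of coded
homomorphisms $M \to N|_B$.

For $Y \in \XX/\Theta$, let $F(Y)$ be the space of pairs consisting of
a homotopy model $X$ in $\XX/Y$, with every $X\Gamma \to Y$ small, and
a map $X \to (\gamma N)|_Y$.  The functor $F$ sends colimits to
limits.  Indeed, $Y \mapsto \XX/Y$ does so by descent.  Being a
homotopy model is a local condition since pullback functors preserve
finite limits, and smallness is local since $\pi$ is univalent.  The
generic coded homomorphism is a point of $F(\gamma D(N))$.

\begin{thm}
  \label{thm:fibrant}
  The map $D(N) \to \Theta$ is a fibration, and the generic coded
  homomorphism induces an equivalence
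  \[ \Map_{\XX/\Theta}(Y, \gamma D(N)) \simeq F(Y) \]
  for every $Y$.
\end{thm}

The proof occupies the next three subsections.  We first show that
$D(N) \to \Theta$ is an injective fibration.  We then compute its
homotopy type, and deduce that it is a fibration.

\subsection{Extending Strict Models}

We recall Voevodsky's construction with its proof, since we shall need
its exact form.

\begin{lem}
  \label{lem:voev}
  Let $Y \to Z$ be a fibration, let $Z_0 \subseteq Z$, and let
  $k : Y_0 \to Y$ be the inclusion of the part of $Y$ over $Z_0$.  Let
  $w : X \to Y_0$ be a weak equivalence such that $X \to Z_0$ is a
  fibration.  Then the dependent product $k_*X \to Y$ is a weak
  equivalence restricting to $w$, and $k_*X \to Z$ is a fibration.
\end{lem}

\begin{proof}
  We have $k^*k_* \cong \mathrm{id}$ since $k$ is monic.  If $w$ is a
  trivial fibration then so is $k_*X \to Y$, because $k^*$ preserves
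  monomorphisms.  In general, factor $w$ as a trivial cofibration
  $X \to X'$ followed by a trivial fibration.  The dependent product
  of $X$ along $X' \subseteq k_*X'$ is again $k_*X$.  Replacing $Y$ by
  $k_*X'$, we may therefore assume that $w$ is a trivial cofibration.

  Then $X$ is a strong deformation retract of $Y_0$ over $Z_0$, and
  $G = k_*X$ is the largest subobject of $Y$ with $G \cap Y_0 = X$.
  The deformation of $Y_0$, the constant homotopy on $G$ and the
  identity of $Y$ define a map
  \[ \big((Y_0 \cup G) \times \Delta^1\big) \cup
    \big(Y \times \{0\}\big) \to Y. \]
  Since $Y \to Z$ is a fibration, it extends to a homotopy
  $Y \times \Delta^1 \to Y$ over $Z$.  The end of this homotopy is a
  map over $Z$ sending $Y_0$ into $X$, so it factors through $G$.
  Thus $G$ is a strong deformation retract of $Y$ over $Z$, and both
  claims follow.
\end{proof}

\begin{lem}
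  \label{lem:glue}
  Let $i : A \to B$ be a monomorphism and $N$ a fibrant strict model
  over $B$.  Let $P \to N$ and $M \to N|_A$ be fibrations of strict
  models, and $w : M \to P|_A$ a weak equivalence over $N|_A$.  Then
  there are a fibration $G \to N$ and a weak equivalence $G \to P$
  over $N$ which restricts to $w$ over $A$.  It is an isomorphism over
  any subobject of $B$ disjoint from $A$.  If $M$ and $P$ have small
  fibres, so does $G$.
\end{lem}

\begin{proof}
  Put $G = P \times_{i_*i^*P} i_*M$.  This is a strict model, since
  $i^*$ and $i_*$ preserve limits.  An element of $G\Gamma$ at a stage
  $d \to B$ is an element of $P\Gamma$ at $d$ together with a lift
  along $w$ of its restriction to $d|_A$.  The claims about
  restrictions and sizes follow from this description.

  For a display map $\Gamma' \to \Gamma$, put
  \[ Z = G\Gamma \times_{N\Gamma} N\Gamma', \qquad
    Y = G\Gamma \times_{P\Gamma} P\Gamma', \]
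  and $Z_0 = Z|_A$.  The map $Y \to Z$ is a pullback of a gap map of
  $P \to N$, and $M\Gamma' \to Z_0$ is a gap map of $M \to N|_A$.
  Both are fibrations.  The projection from
  $Y_0 = M\Gamma \times_{P\Gamma} P\Gamma'$ to $P\Gamma'|_A$ is a weak
  equivalence by right properness, since $P$ is fibrant.  Hence so is
  $M\Gamma' \to Y_0$, and Lemma~\ref{lem:voev} applies.

  By the description of elements, $k_*(M\Gamma') \cong G\Gamma'$.  So
  the gap map $G\Gamma' \to Z$ is a fibration.  The case $\Gamma = 1$
  shows that $G\Gamma' \to P\Gamma'$ is a weak equivalence.
\end{proof}

To apply this lemma we need an approximate extension $P$ which
receives a \emph{strict} homomorphism from $M$.  We obtain it from a
replacement functor that preserves finite limits.

\begin{lem}
  \label{lem:R}
  There are a functor $R : \EE \to \EE$ and a natural pointwise
  equivalence $X \to RX$ with the following properties.  The functor
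  $R$ preserves finite limits, small objects and fibrations, and every
  $RX$ is injectively fibrant.
\end{lem}

\begin{proof}
  Kan's $\mathrm{Ex}^\infty$ preserves finite limits and Kan
  fibrations.  In particular it preserves products, so it acts
  pointwise on $\EE$.

  The bar resolution $\mathrm{Bar} : \EE \to \EE$ preserves colimits,
  sends monomorphisms to projective cofibrations, and has a natural
  pointwise equivalence $\mathrm{Bar}\,X \to X$.  It is therefore left
  Quillen from the injective to the projective structure.  Its right
  adjoint $C$, the cobar construction, sends pointwise Kan fibrations
  to injective fibrations.  The mate $X \to CX$ is a pointwise
  equivalence when $X$ is pointwise Kan, because $\mathrm{Bar}$ and
  the identity are weakly equivalent left Quillen endofunctors of the
  projective structure \cite[Corollary 1.4.4]{Hov}.

  Put $R = C \circ \mathrm{Ex}^\infty$.  It preserves small objects
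  since $\kappa$ is inaccessible.  It remains to see that if
  $f : X \to Y$ is a fibration, then the injective fibration $Rf$ is a
  fibration.  Factor $Rf$ as a trivial cofibration $j : RX \to X'$
  followed by a fibration.  By right properness,
  $Y \times_{RY} X' \to X'$ is a pointwise equivalence.  So
  $X \to Y \times_{RY} X'$ is a weak equivalence between fibrations
  over $Y$.  It is then a simplicial homotopy equivalence, hence a
  pointwise equivalence, and consequently so is $j$.  Thus $j$ lifts
  against $Rf$, which makes $Rf$ a retract of $X' \to RY$.
\end{proof}

\begin{prop}
  \label{prop:inj}
  The map $D(N) \to \Theta$ is an injective fibration.
\end{prop}

\begin{proof}
  Let $A \to B$ be a monomorphism of small objects over $\Theta$ which
  is a pointwise equivalence.  Write $N$ for $N|_B$, and let
  $M \to N|_A$ be a coded homomorphism.  We must extend it to $B$.

  Regard $M \to N$ as a transformation of functors $\TT \to \EE$, and
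  put
  \[ Q\Gamma = RM\Gamma \times_{RN\Gamma} (RN\Gamma)^{\Delta^1}
    \times_{RN\Gamma} N\Gamma. \]
  Every operation used here preserves pullbacks, so $Q$ is a strict
  model over the object $Q1$.  We have the projection $Q \to N$, and
  constant paths give $M \to Q$.

  The first two factors form the mapping path space of a map of
  injectively fibrant objects.  Hence $Q\Gamma \to N\Gamma$ is an
  injective fibration.  Moreover $Q\Gamma$ is the pullback of that
  path space along the pointwise equivalence
  $N\Gamma \to RN\Gamma$, so $M\Gamma \to Q\Gamma$ is a pointwise
  equivalence.

  For a display map $p : \Gamma' \to \Gamma$, the gap map of $Q \to N$
  factors as a pullback of
  \[ (RN\Gamma')^{\Delta^1} \to (RN\Gamma)^{\Delta^1}
    \times_{(RN\Gamma)^2} (RN\Gamma')^2 \]
  followed by a pullback of $R(Mp)$.  Both are fibrations, because
  $R(Np)$ and $R(Mp)$ are.  In particular, every $Q\Gamma \to Q1$ is a
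  fibration.

  Taking $\Gamma = 1$, we see that $A \to Q1$ is a pointwise
  equivalence, so that $Q1 \to B$ is a trivial fibration.  Choose a
  section $s : B \to Q1$ extending $A \to Q1$, and let $P = s^*Q$.
  Then $P \to N$ is a fibration of strict models over $B$.  The map
  $P\Gamma|_A \to Q\Gamma$ is a pullback of $A \to Q1$ along a
  fibration, so the induced homomorphism $M \to P|_A$ is a weak
  equivalence.

  Lemma~\ref{lem:glue} now gives a fibration $G \to N$ restricting to
  $M \to N|_A$.  All the objects involved are small, so the coding of
  $M$ extends to $G$.
\end{proof}

\subsection{Resolutions}
\label{sec:res}

Fix a small object $B$.  Let $\GG$ be the full subcategory of $\EE/B$
on the objects $y(c) \times \Delta^n \to B$, where $y(c)$ is
representable.  The objects $y(c) \times \Delta^n$ generate $\EE$, and
mapping out of them preserves colimits.  So $\EE/B$ is the category of
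presheaves of sets on $\GG$.  Let $\PP$ be the $\infty$-category of
presheaves of \emph{spaces} on $\GG$, and define
\[ \nu : \XX/B \to \PP, \qquad (\nu Y)(d) = \Map(\gamma d, Y). \]

\begin{lem}
  \label{lem:nu}
  For $K \in \EE/B$ we have
  $\gamma K \simeq \colim_{d \to K} \gamma d$.  Consequently
  $\Map_\PP(K, \nu Y) \simeq \Map(\gamma K, Y)$, naturally in $K$ and
  $Y$.
\end{lem}

\begin{proof}
  Evaluated at $c \in \CC$, the Bousfield--Kan homotopy colimit is the
  diagonal of a bisimplicial set.  Its $n$th row is the nerve of the
  category of factorizations $y(c) \times \Delta^n \to d \to K$.  The
  components of this category are indexed by $K(c)_n$, and each has an
  initial object.  Hence the homotopy colimit maps to $K$ by a
  pointwise equivalence.
\end{proof}

Let $\HH$ be the presentable $\infty$-category of homotopy models in
spaces.  Its limits and filtered colimits are computed objectwise.
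Let $\MM = \mathrm{Fun}(\GG^\op, \HH)$, the $\infty$-category of
homotopy models in $\PP$.  The strict models over $B$ form the full
subcategory of set-valued objects of $\MM$.  If $X$ is a homotopy
model in $\XX/B$, then $\nu X \in \MM$.  By Lemma~\ref{lem:nu}, a map
$M \to \nu X$ from a strict model is the same thing as a natural
transformation $\gamma M \to X$.

Choose an infinite cardinal $\mu < \kappa$ which bounds the sizes of
$\GG$, of its objects, and of the domains and codomains of the
generating trivial cofibrations.  Let $J$ be a set of representatives
for the monomorphisms of $\EE/B$ between objects of size at most
$\mu$.

\begin{defn}
  A map in $\MM$ is a \textbf{cover} if each of its gap maps has the
  right lifting property in the $\infty$-category $\PP$ against every
  $j \in J$.
\end{defn}

Write $h_\Gamma = \TT(\Gamma,-) \in \HH$.  For a presheaf of sets $K$,
let $K \cdot h_\Gamma \in \MM$ send $d$ to the coproduct of $K(d)$
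copies of $h_\Gamma$.  Then
$\Map(K \cdot h_\Gamma, Z) \simeq \Map_\PP(K, Z\Gamma)$.  Hence covers
are the maps with the right lifting property against the
pushout-products
\[ j \mathbin{\Box} p : L \cdot h_\Gamma \sqcup_{K \cdot h_\Gamma}
  K \cdot h_{\Gamma'} \to L \cdot h_{\Gamma'} \]
of maps $j : K \to L$ in $J$ and display maps
$p : \Gamma' \to \Gamma$.  In particular, covers are closed under
composition and pullback.

\begin{lem}
  \label{lem:resolve}
  If $Z \in \MM$ takes small spaces as values, then there is a cover
  $M \to Z$ with $M$ a small strict model.
\end{lem}

\begin{proof}
  Call an object of $\HH$ \emph{flat} if it is a filtered colimit of
  representables.  Flat objects are set-valued and are closed under
  filtered colimits.  The initial object $h_1$ is flat.

  We claim that the pushout in $\HH$ of $h_\Gamma \to h_{\Gamma'}$
  along a map to a flat object $\colim_a h_{\Xi_a}$ is flat.  After
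  passing to a cofinal subdiagram, the map is given by compatible
  substitutions $\Xi_a \to \Gamma$.  Homotopy models preserve the
  pullbacks $\Xi_a \times_\Gamma \Gamma'$, so the Yoneda lemma gives
  \[ h_{\Xi_a} \sqcup_{h_\Gamma} h_{\Gamma'} \simeq
    h_{\Xi_a \times_\Gamma \Gamma'}. \]
  The pushout is the filtered colimit of these objects, which proves
  the claim.  By passing to filtered colimits, the same holds for a
  coproduct of maps $h_\Gamma \to h_{\Gamma'}$.

  Now apply the small object argument in $\MM$.  Let $M_0$ be initial.
  Form $M_{\alpha+1} \to Z$ by attaching a copy of
  $j \mathbin{\Box} p$ for each homotopy class of lifting problems
  against $M_\alpha \to Z$, and take colimits at limit ordinals.  At
  an object $d \in \GG$, the map $j \mathbin{\Box} p$ is a pushout of
  the coproduct of $L(d) \setminus K(d)$ copies of
  $h_\Gamma \to h_{\Gamma'}$.  So every $M_\alpha(d)$ is flat, and
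  every $M_\alpha$ is a strict model.

  Put $M = M_{\mu^+}$.  A map from the domain of
  $j \mathbin{\Box} p$ to $M$ is a strict square from $j$ to $Mp$.  It
  factors through an earlier stage, so $M \to Z$ is a cover.  Since
  $\kappa$ is inaccessible, fewer than $\kappa$ generators are added
  at each stage, and $M$ is small.
\end{proof}

Let $N$ be a fibrant strict model over $B$.  For a homotopy model $X$
over $\gamma N$, put
\[ \hat X = \nu X \times_{\nu\gamma N} N \in \MM. \]

\begin{lem}
  \label{lem:recog}
  Let $M$ be a strict model.  A map $M \to \hat X$ is a cover if and
  only if $M \to N$ is a fibration and $\gamma M \to X$ is an
  equivalence.
\end{lem}

\begin{proof}
  Suppose first that $M \to N$ is a fibration and $X = \gamma M$.  A
  gap map $g : Y' \to Y$ of $M \to N$ is a fibration between fibrant
  objects of $\EE/B$, and $\gamma$ preserves the pullback defining
  $Y$.  So the corresponding gap map of $M \to \hat X$ is
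  \[ Y' \to Y \times_{\nu\gamma Y} \nu\gamma Y'. \]
  A lifting problem of $j : K \to L$ against it consists of a strict
  square from $j$ to $g$, together with a diagonal filler of the image
  of this square in $\XX/B$.  The map of simplicial mapping spaces
  \[ \Map(L,Y') \to \Map(K,Y') \times_{\Map(K,Y)} \Map(L,Y) \]
  is a Kan fibration presenting the corresponding map for $\XX/B$.
  The given filler is therefore homotopic to a vertex of the fibre
  over the given square, that is, to a strict filler.  Hence
  $M \to \hat X$ is a cover.  In particular, applying this to
  $N \to 1$ shows that $N \to \nu\gamma N$ is a cover.

  Conversely, let $M \to \hat X$ be a cover.  If $j \in J$ is a
  trivial cofibration, then $\gamma j$ is an equivalence.  By
  Lemma~\ref{lem:nu}, $j \mathbin{\Box} p$ lifts against
  $\nu X \to \nu\gamma N$.  So it lifts against the pullback
  $\hat X \to N$, and hence against $M \to N$.  Thus $M \to N$ is a
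  fibration, and $M$ is fibrant.

  The map $\hat X \to \nu X$ is a pullback of the cover
  $N \to \nu\gamma N$, so $M \to \nu X$ is a cover.  In particular
  $M\Gamma \to \nu X\Gamma$ lifts against
  $\partial\Delta^n \times d \to \Delta^n \times d$ for all $n$ and
  all $d \in \GG$.  This says that
  \[ \Map(d, M\Gamma) \to \Map(\gamma d, X\Gamma) \]
  has the lifting property up to homotopy against every
  $\partial\Delta^n \to \Delta^n$, so it is an equivalence.  Its
  domain computes $\Map(\gamma d, \gamma M\Gamma)$, since $M\Gamma$ is
  fibrant over $B$.  The objects $\gamma d$ generate $\XX/B$ under
  colimits, and therefore $\gamma M\Gamma \simeq X\Gamma$.
\end{proof}

\subsection{Classification}

\begin{proof}[Proof of Theorem~\ref{thm:fibrant}]
  For a small object $B$ over $\Theta$, let $S(B)$ be the simplicial
  set of maps $B \to D(N)$ over $\Theta$.  It is a Kan complex by
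  Proposition~\ref{prop:inj}.  The generic coded homomorphism gives a
  natural map
  \[ c_B : S(B) \to F(\gamma B). \]
  We show that $c_B$ is an equivalence, writing $N$ for $N|_B$.

  \emph{Every point lifts up to homotopy.}  Let $X \to \gamma N$ be a
  point of $F(\gamma B)$.  Each $X\Gamma$ is presented by a small
  fibration over $B$, so $\hat X$ has small values.
  Lemma~\ref{lem:resolve} gives a cover $M \to \hat X$ with $M$ small
  and strict.  By Lemma~\ref{lem:recog}, $M \to N$ is a fibration
  presenting $X \to \gamma N$.  Any coding of it is a vertex of
  $S(B)$.

  \emph{Every path lifts up to homotopy.}  Let $M_0$ and $M_1$ be
  vertices of $S(B)$, and let $e : \gamma M_0 \simeq \gamma M_1$ be an
  equivalence over $\gamma N$.  Put $X = \gamma M_1$.  Using $e$, we
  obtain two covers $M_0 \to \hat X \leftarrow M_1$.  Choose a cover
  \[ M \to M_0 \times_{\hat X} M_1 \]
  with $M$ small and strict.  The composite $M \to \hat X$ is a cover.
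  Hence $M \to N$ is a fibration, and the projections
  $w_k : M \to M_k$ are weak equivalences.  They are strict
  homomorphisms over $N$, being maps between set-valued objects of
  $\MM$.  By construction, $e \circ \gamma w_0 \simeq \gamma w_1$ over
  $\gamma N$.

  Choose a coding of $M$.  Apply Lemma~\ref{lem:glue} to $w_k$, along
  $B \times \{0\} \subseteq B \times \Delta^1$, with
  $P = M_k \times \Delta^1$.  We obtain a model $G_k$ with ends $M$
  and $M_k$, and a weak equivalence $G_k \to M_k \times \Delta^1$
  restricting to $w_k$ and to the identity.  Extending the codings at
  the two ends makes $G_k$ an edge of $S(B)$ from $M$ to $M_k$, whose
  image under $c_B$ is $\gamma w_k$.  These two edges give a path from
  $M_0$ to $M_1$ with image $e$.

  \emph{The map $c_B$ is an equivalence.}  For a finite simplicial set
  $K$, the map $c_{B \times K}$ is the $K$th power of $c_B$.  So all
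  these powers are bijective on components.  Take $K$ to be an
  $n$-sphere.  If the image of a based sphere in $S(B)$ is null, then
  the sphere is freely homotopic to a constant, hence null.  Any based
  sphere in $F(\gamma B)$ is freely homotopic to the image of a sphere
  in $S(B)$.  The path traced by the base point lifts, and transport
  along the lift gives a based preimage.  Thus $c_B$ is bijective on
  all homotopy groups.

  \emph{Conclusion.}  Let $A \to B$ be a generating trivial
  cofibration, with a map $B \to \Theta$.  The restriction
  $S(B) \to S(A)$ is a Kan fibration by Proposition~\ref{prop:inj}.
  It is an equivalence because $\gamma A \simeq \gamma B$.  It is
  therefore surjective on vertices, which shows that
  $D(N) \to \Theta$ is a fibration.

  It follows that $S(B)$ computes
  $\Map_{\XX/\Theta}(\gamma B, \gamma D(N))$.  So the map in the
  statement is an equivalence for $Y = \gamma B$ with $B$ small.
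  These objects generate $\XX/\Theta$ under colimits, and both sides
  send colimits to limits.
\end{proof}

\subsection{Soundness and Correctness}
\label{sec:correct}

We can now prove the theorem announced in the introduction.

\begin{thm}
  \label{thm:main}
  The model (S3) extends to a model of the types $\Str\TT$ and
  $\Disp M$ and of univalence for structures, for all theories $\TT$.
  Maps $Y \to \Str\TT$ in $\XX$ classify the small homotopy models in
  $\XX/Y$.  Lifts of a map $M : Y \to \Str\TT$ to the family $\Disp$
  classify the small homotopy models over $M$.
\end{thm}

\begin{proof}
  Theorem~\ref{thm:fibrant}, applied to the terminal model over
  $\Theta = 1$, gives a fibrant object $V = D(1)$ carrying a generic
  model $N$.  Applying it again gives a fibration $D(N) \to V$.  Both
  are built from $\pi$ by finite limits and dependent products, so
  they have codes in the next universe, which we choose once and for
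  all.

  We interpret $\Str\TT$ by $V$, and $\Disp M$ by the pullback of
  $D(N)$ along the map interpreting $M$.  The rules for projection,
  introduction and computation say that maps into these objects are
  exactly the interpretations of the declarations.  This is how the
  objects were defined.  The correspondence is natural in the context,
  so the rules are strictly stable under substitution.  The statements
  about classification are those of Theorem~\ref{thm:fibrant}.

  It remains to validate the axiom.  A coded model of $\TT^\to$ is a
  homomorphism between two coded models of $\TT$.  Let $W$ interpret
  $\sum_F \mathsf{isEquiv}\,F$, and let $w : M \to M'$ be the generic
  homomorphism over $W$.  Its gap maps at the $p_S$ are weak
  equivalences between fibrations.  By induction on contexts and right
  properness, $w$ is a weak equivalence.

  Lemma~\ref{lem:glue}, along
  $W \times \{0\} \subseteq W \times \Delta^1$, gives a homomorphism
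  $G \to M' \times \Delta^1$ of fibrant models with small fibres,
  whose ends are $w$ and the identity of $M'$.  Extending the codings
  at the ends, we obtain a homotopy
  $W \times \Delta^1 \to \Str\TT^\to$ from $F$ to
  $\id\,(\mathsf{tgt}\,F)$.  This yields the required term of the
  identity type.
\end{proof}

In particular, the type of weak homomorphisms from $M$ to $N$
classifies spans of homotopy models whose left leg is invertible.  It
is thus the object of all coherent maps from $M$ to $N$.  To justify
our other definitions, we identify the homotopy models of
$\TT_{\mathsf{cat}}$.

\begin{prop}
  \label{prop:segal}
  Homotopy models of $\TT_{\mathsf{cat}}$ in an $\infty$-topos are
  equivalent to Segal objects.
\end{prop}

\begin{proof}
  The only terms of sort $\Ob$ are variables.  So contexts are finite
  graphs $G$, and $\TT_{\mathsf{cat}}^\op$ is the category of the free
  categories $G^*$ on them.  It contains $\Delta$ as a full
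  subcategory, and the restriction of a homotopy model to $\Delta^\op$
  is a Segal object.

  Let $Y$ be a Segal object, and extend it by limits to all simplicial
  sets.  Its right Kan extension $\bar Y$ to $\TT_{\mathsf{cat}}$
  sends $G$ to the value of $Y$ on the nerve of $G^*$.  Filter this
  nerve by the length of the composite path of a simplex.  The first
  stage is $G$.  For $k \geq 2$, the $k$th stage is obtained by
  attaching, for each path of length $k$, a copy of $\Delta^k$ along
  the union of its first and last faces.  The Segal condition gives
  $Y_k \simeq Y_{k-1} \times_{Y_{k-2}} Y_{k-1}$, so
  $\bar Y(G) \simeq Y(G)$.

  Pullbacks of the maps $p_S$ correspond to adjoining a vertex or an
  edge to a graph, and $Y$ sends these pushouts to pullbacks.  By
  pasting, $\bar Y$ is a homotopy model.  It restricts to $Y$.
  Finally, for a homotopy model $X$, the unit from $X$ to the
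  extension of its restriction is an equivalence at $[0]$ and $[1]$.
  By induction it is an equivalence at every context.
\end{proof}

\begin{cor}
  In every Grothendieck $\infty$-topos, the type $\Cat$ classifies the
  small Segal objects.  Our $(\infty,1)$-categories are the complete
  Segal objects, and our $\mathbb{A}_\infty$-monoids are the monoid
  objects.  If $I$ is interpreted by a constant internal category,
  then $\Psh\,\hat I$ classifies the coherent diagrams of shape
  $I^\op$ with small values.  In particular, our simplicial types are
  the simplicial objects, and our $\mathbb{E}_\infty$-monoids are the
  commutative monoid objects.
\end{cor}

\begin{proof}
  The first claim follows from Theorem~\ref{thm:main} and
  Proposition~\ref{prop:segal}.  The conditions defining
  $(\infty,1)$-categories and $\mathbb{A}_\infty$-monoids are
  interpreted by Rezk's completeness condition \cite{Rezk} and by
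  $Y_0 \simeq 1$, respectively.

  The type $\Psh\,\hat I$ classifies maps of Segal objects
  $E \to \mathrm{N}I$ to the nerve of $I$ for which
  $E_1 \simeq E_0 \times_{I_0} I_1$ via the target.  By descent, a
  simplicial object over $\mathrm{N}I$ is a presheaf on the category
  of simplices of $I$.  Our conditions say that this presheaf inverts
  the maps preserving last vertices.  The last vertex functor exhibits
  $I$ as the $\infty$-categorical localization at these maps
  \cite[Proposition 7.3.15]{Cis}, so such presheaves are the diagrams
  of shape $I^\op$.  Finally, $\Delta$ and the category of finite
  pointed sets are coded by decidable subsets of $\NN$, and are
  therefore interpreted by constant internal categories.
\end{proof}

\section{Conclusion}

Every generalized algebraic theory of the kind considered here has a
univalent type of definitional models, and in every Grothendieck
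$\infty$-topos this type is the classifier of its coherent models.
Coherent structures can therefore be introduced into type theory
through their set-level axioms, without admitting types which fail to
be homotopy invariant.

\subsection{Future Directions}

\subsubsection{Computation}

Definitional equality in our theory includes the word problem of each
$\TT$, so it is undecidable if all theories are admitted.  The
applications above use only categories, presheaves and their
homomorphisms.  We have not proved normalization for this fragment,
and it is the natural candidate for an implementation.

\subsubsection{Higher-Order Signatures}

The polynomial monads of \cite{FAS} have operations whose arguments
are functions on a type of positions.  Our extension argument
preserves finite limits but not dependent products, so it does not
apply to such signatures directly.  We do not know which of them have
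a fibrant object of strict models.

\subsubsection{Internal Reasoning}

Theorem~\ref{thm:main} justifies as an axiom any statement of the
theory which is true of homotopy models in all $\infty$-toposes.  One
example is the equivalence between $\mathbb{A}_\infty$-groups and
pointed connected types, raised in \cite{FAS}.  We have not derived it
from univalence for structures alone.  It would be useful to find a
short list of principles from which such results, and the basic theory
of $(\infty,1)$-categories, follow internally.

\end{document}
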